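\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\overline P}
\newcommand{\bE}{\overline E}
\newcommand{\pa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Perturbed Brownian limits for locally Markov walks\\ with bounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
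In a locally Markov walk on $\Z$, each site carries a finite Markov chain that advances at every visit and dictates the next jump. Huss, Levine and Sava-Huss showed that the simplest such walk, the p-rotor walk, scales to a doubly perturbed Brownian motion, and asked what happens when longer jumps are allowed. We treat bounded jumps with zero stationary drift. Our results cover all elliptic local chains with stationary ergodic initial states, and a large class of non-elliptic chains with i.i.d.\ initial states. There are two constants $a,b$ such that, for almost every initial configuration, the diffusively rescaled walk converges to a multiple of the $(a,b)$-perturbed Brownian motion if $a,b<1$, and has no tight subsequence otherwise. Under an aperiodicity condition we express $a$ and $b$ through a potential kernel. For i.i.d.\ initial states we also prove that the walk is transient when $\max(a,b)>1$.
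\end{abstract}

\section{Introduction}

A walk on $\Z$ is \emph{locally Markov} if its jumps out of each site are governed by a Markov chain attached to that site. The basic example is the p-rotor walk of Huss, Levine and Sava-Huss \cite{HLS}, a nearest-neighbour walk that leaves a site in the same direction as last time with probability $p$. They proved that for two-sided i.i.d.\ initial rotors it scales to a doubly perturbed Brownian motion. They asked when this remains true for driftless local chains with longer jumps \cite[Question 4]{HLS}. They also asked whether such a walk can be transient when the random walk with the stationary jump law is recurrent \cite[Question 3]{HLS}. We address both questions for translation-invariant local rules.

A \emph{mechanism} consists of a finite set $Q$, a stochastic matrix $K$ on $Q$ with a unique stationary distribution $\pi$, and a map $d:Q\to\Z$. Put $D=d(Q)$, $R=\max_{j\in D}|j|$ and $\nu_j=\pi(d=j)$. We always assume
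\[
\gcd D=1,\qquad \nu_j>0\ \text{ for all } j\in D,\qquad \sum_j j\nu_j=0 .
\]
The state of the system at time $n$ is a position $X_n\in\Z$ and a configuration $\rho_n:\Z\to Q$. In one step, the state at $X_n$ is updated and the walker jumps:
\[
\rho_{n+1}(X_n)\sim K(\rho_n(X_n),\cdot\,),\qquad X_{n+1}=X_n+d(\rho_{n+1}(X_n)).
\]
All other states stay as they are. Unless we say otherwise, $X_0=0$.

The closest earlier result is due to Kosygina, Mountford and Peterson \cite{KMP}. Extending \cite{DK,KP16}, they proved convergence to a perturbed Brownian motion for nearest-neighbour excited walks with i.i.d.\ Markovian cookie stacks. Their theorem holds under the averaged measure, in the non-boundary part of the recurrent regime identified in \cite{KP17}. Its proof uses Ray--Knight theorems for the directed edge local times, which form a Markov chain in space when all steps have length one. The recent general framework of \cite{KMMP} is also restricted to such steps. Dolgopyat \cite{Do} obtained a quenched limit on strips for stationary ergodic cookies with nonnegative drift, and Kaiser \cite{Ka} proved a law of the iterated logarithm for the p-rotor walk. For longer jumps, Davis and Peterson \cite{DP} gave a recurrence criterion for a class of cookie walks. We are not aware of an earlier perturbed Brownian limit for walks with longer jumps whose memory acts at every visit.

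\subsection{Main results}

Call the mechanism \emph{elliptic} if every jump in $D$ has positive probability from every state. A \emph{cycle} is a closed path of positive-probability transitions in $\supp\pi$. Its \emph{count vector} in $\Z^D$ records how often it makes each jump. Call the mechanism \emph{strongly aperiodic} if these vectors generate $\Z^D$. This holds, for instance, if $K$ is irreducible with positive diagonal. Let $Q_-$ be the set of states from which some infinite path of positive-probability transitions makes only negative jumps, and define $Q_+$ with positive jumps.

Let $\omega^+$ and $\omega^-$ be random elements of $Q^\Z$. We take $\rho_0(x)=\omega_x^+$ for $x>0$, $\rho_0(x)=\omega_x^-$ for $x<0$, and any state at $0$. Throughout the paper, one of the following is assumed.
\begin{itemize}
\item[(A)] The mechanism is elliptic, and each of $\omega^+,\omega^-$ is stationary and ergodic.
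\item[(B)] The mechanism is strongly aperiodic, $\omega^+$ and $\omega^-$ are independent i.i.d.\ sequences, and each of the events $\omega_0^+\in Q_-$ and $\omega_0^-\in Q_+$ has positive probability.
\end{itemize}
The walks of \cite{KMP} satisfy (A) with $D=\{-1,1\}$: let the state record the next cookie and the last jump. Case (B) includes rotors that run through $D$ in any cyclic order and stick with probability $p\in(0,1)$, provided that the i.i.d.\ initial rotors can point towards the origin.

Let $h:Q\to\mathbb R$ be the unique solution of $h-Kh=Kd$ with $\pi(h)=0$, and set
\[
s^2=\pi(d^2),\qquad \sigma^2=\pi(d^2)+2\pi(dh),\qquad \kappa=\sigma^2/s^2 .
\]
Here $\sigma^2$ is the asymptotic variance of the successive jumps out of one site. It is positive by Lemma \ref{lem:llt}. For $a,b<1$ and a standard Brownian motion $\B$, the equation
\begin{equation}\label{eq:pbm}
\mathcal X_{a,b}(t)=\B(t)+a\sup_{r\le t}\mathcal X_{a,b}(r)+b\inf_{r\le t}\mathcal X_{a,b}(r)
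\end{equation}
has a pathwise unique solution, which is continuous and adapted to $\B$ \cite[Theorem 2]{CD}.

\begin{theorem}\label{thm:main}
Let $a$ and $b$ be the constants defined in \eqref{eq:ab} below. They depend only on the mechanism and on the laws of $\omega^+$ and $\omega^-$, respectively. For almost every $\rho_0$, conditionally on $\rho_0$:
\begin{enumerate}
\item[(i)] If $a<1$ and $b<1$, then in $\mathcal C[0,\infty)$
\[
\Big\{\frac{X(nt)}{\sqrt n},\ t\ge0\Big\}\Longrightarrow\Big\{\frac{s^2}{\sigma}\,\mathcal X_{a,b}(t),\ t\ge0\Big\}.
\]
\item[(ii)] If $\max(a,b)\ge1$, then no subsequence of $X(n\,\cdot)/\sqrt n$ is tight in $\mathcal C[0,\infty)$.
\end{enumerate}
\end{theorem}

Let $\pa$ be the potential kernel of the random walk with step law $\nu$ \cite[\S\S28--29]{Sp}. It satisfies $\pa(0)=0$, $\sum_j\nu_j\pa(y+j)-\pa(y)=\one\{y=0\}$, and $\pa(y)\sim|y|/s^2$ as $|y|\to\infty$.

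\begin{theorem}\label{thm:formula}
Suppose that the mechanism is strongly aperiodic. Let $h_\pm$ be the mean of $h(\omega_0^\pm)$, and let $\bar h=\sum_q\pi(q)h(q)\pa(d(q))$. Then
\[
a=\frac{\kappa-1}{2\kappa}+\frac{h_+-\bar h}{\kappa},\qquad
b=\frac{\kappa-1}{2\kappa}-\frac{h_--\bar h}{\kappa}.
\]
\end{theorem}

\begin{theorem}\label{thm:rec}
If $a,b<1$, then almost surely every site is visited infinitely often. If $\omega^+$ is i.i.d.\ and $a>1$, or $\omega^-$ is i.i.d.\ and $b>1$, then $|X_n|\to\infty$ almost surely.
\end{theorem}

As an example, let $\nu$ be symmetric, $Q=D$, $d(j)=j$, and
\[
K(j,j')=\lambda\one\{j=j'\}+(1-\lambda)\nu_{j'},
\]
with $\lambda<1$ such that all entries are positive. Then $h=\frac{\lambda}{1-\lambda}d$, $\kappa=\frac{1+\lambda}{1-\lambda}$ and $\bar h=0$. Writing $d_\pm$ for the mean of $\omega_0^\pm$, we get
\[
\frac{s^2}{\sigma}=s\sqrt{\frac{1-\lambda}{1+\lambda}},\qquad
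a=\frac{\lambda(1+d_+)}{1+\lambda},\qquad b=\frac{\lambda(1-d_-)}{1+\lambda}.
\]
For $D=\{-1,1\}$ and $\lambda=2p-1$ these are the constants of \cite{HLS}, and $a,b<1$ always. With longer jumps there is a phase transition, which answers Question 3 of \cite{HLS} with a strictly positive kernel.

\begin{corollary}
In this example let $\nu$ be uniform on $\{\pm1,\pm2\}$, and let all initial states equal $2$. The walk is recurrent for $0\le\lambda<1/2$ and transient for $1/2<\lambda<1$.
\end{corollary}

\begin{remark}\label{rem:need}
Some hypothesis like (A) or (B) is needed. Suppose that each site $x\ge0$ sends the walker right once, then left twice, and afterwards tosses fair coins, while the negative sites toss fair coins from the start. This mechanism is strongly aperiodic, and the formulas of Theorem \ref{thm:formula} give $a=-1$ and $b=0$. However, $X_n=n$.
\end{remark}

\begin{notation}
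We write $P,E$ for the law of the walk given $\rho_0$, and $\bP,\bE$ for the averaged law. We put $M_n=\max_{i\le n}X_i$ and $m_n=\min_{i\le n}X_i$, and extend discrete processes to real times by linear interpolation. Intervals of sites are sets of integers. The \emph{cut} $x$ separates $(-\infty,x)$ from $[x,\infty)$. The divergence $\dv$ of a flow is outflow minus inflow. Constants $c,C>0$ may change from line to line.
\end{notation}

Section \ref{sec:proof} contains the proofs. As in \cite{Da,DK,HLS}, we write the walk as a martingale plus a compensator. Here the compensator is a sum over the current configuration, which is no longer determined by the path's position and extrema. The main work is a law of large numbers for this sum, valid at all times. We obtain it from the fact that, given the number of jumps along each edge, the last exits form a weighted spanning tree. This controls the sum over frequently visited sites. An exponential submartingale then shows that, when $a,b<1$, most sites in the range are frequently visited. Section \ref{sec:questions} lists what remains open.

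\section{Scaling limit}\label{sec:proof}

We realize the walk on independent \emph{stacks}. The stack at $x$ is a Markov chain with kernel $K$ started at $\rho_0(x)$, and each visit to $x$ uses its next state. Two elementary facts will be used often.
\begin{itemize}
\item[(F1)] In an interval with at least $2R$ sites, every site can be reached from every other by jumps from $D$ that stay in the interval. To see this, write the displacement as a sum of elements of $D$. While summands of both signs remain, use a positive one in the left half of the interval and a negative one in the right half. The remaining summands lead monotonically to the target.
\item[(F2)] Almost surely each stack contains each jump infinitely often. So if one site is visited infinitely often, then all sites are. In particular the walk leaves every finite interval.
\end{itemize}
Define
\[
H_n=\sum_x\big(h(\rho_n(x))-h(\rho_0(x))\big),\qquad Y_n=X_n+H_n .
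\]

\begin{lemma}\label{lem:mart}
The process $(Y_n)$ is a martingale with bounded increments. Along any sequence of $n$ for which $\max_{i\le nt}|X_i|/n\to0$ in probability for each $t$, we have $Y(n\,\cdot)/\sqrt n\Rightarrow\sigma\B$.
\end{lemma}

\begin{proof}
If step $i$ changes a state from $q$ to $q'$, the increment of $Y$ is $\xi_i=d(q')+h(q')-h(q)$. Since $h=K(d+h)$, its conditional mean is zero. Its conditional variance $v(q)$ satisfies $\pi(v)=\pi((d+h)^2)-\pi(h^2)=\sigma^2$. Choose $\hat v$ with $\hat v-K\hat v=v-\sigma^2$. Then
\[
\sum_{i<n}\big(v(\rho_i(X_i))-\sigma^2\big)+\sum_x\big(\hat v(\rho_n(x))-\hat v(\rho_0(x))\big)
\]
is a martingale with bounded increments, and the second sum is $O(1+M_n-m_n)$. Hence the predictable variation of $Y$ at time $nt$ is $\sigma^2nt+o(n)$ in probability. Together with bounded increments, this is the hypothesis of the martingale functional central limit theorem.
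\end{proof}

\subsection{Native environment}

Spanning trees describe the stationary environments of locally Markov walks \cite{CGLL,KLS}. We need a one-sided version. It must also keep track of jump counts modulo an integer, because a periodic mechanism remembers them.

For $u\in\N^D$ write $|u|=\sum_ju_j$. Let $p_q(u,q')$ be the probability that a stack started at $q$ makes the jump $j$ exactly $u_j$ times in its first $|u|$ steps, for each $j$, and is then in state $q'$. The following local limit theorem is proved by the standard spectral method.

\begin{lemma}\label{lem:llt}
We have $\sigma^2>0$. There are an integer $N\ge1$, a function $\gamma>0$, and functions $W_q:(\Z/N)^D\times Q\to[0,\infty)$ such that, as $|u|\to\infty$ and $u/|u|\to\nu$,
\[
\frac{p_q(u,q')}{\gamma(u)}-W_q(u\bmod N,q')\to0,\qquad \frac{\gamma(u+e_j)}{\gamma(u)}\to1 .
\]
For all $q,\mu,j$ there is a state $q'$ with $d(q')=j$ and $W_q(\mu,q')>0$. In the strongly aperiodic case, $N=1$ and $W_q(\mu,q')=\pi(q')$.
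\end{lemma}

\begin{proof}
For $\zeta\in\mathbb C^D$ put $K_\zeta(q,q')=K(q,q')e^{\zeta_{d(q')}}$, so that $K_\zeta^n(q,q')=\sum_{|u|=n}p_q(u,q')e^{\zeta\cdot u}$. For real $\zeta$, let $e^{\Lambda(\zeta)}$ be the Perron root of $K_\zeta$ restricted to $\supp\pi$. Near $0$ this is a simple eigenvalue of $K_\zeta$ and is analytic in $\zeta$. We have $\nabla\Lambda(0)=\nu$, and the Hessian at $0$ is the asymptotic covariance of the jump counts.

The count vectors of cycles generate a group containing $N\Z^D$ for some $N$. In the strongly aperiodic case take $N=1$. In the elliptic case, for each $j$ some cycle uses only the jump $j$, so $N=|Q|!$ works. If a real vector $\zeta$ has zero asymptotic variance, then $\zeta_{d(q')}-\zeta\cdot\nu$ has the form $f(q)-f(q')$ on all transitions in $\supp\pi$. Thus $\zeta-(\zeta\cdot\nu)\one$ is orthogonal to all count vectors of cycles, and $\zeta$ is constant. In particular $\sigma^2>0$.

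Fix $j_0\in D$ and consider only vectors whose $j_0$-coordinate vanishes. On these the Hessian is positive definite. So for $u/|u|$ near $\nu$ there is a small real $\zeta$ with $\nabla\Lambda(\zeta)=u/|u|$. With $n=|u|$, Fourier inversion on the torus of dimension $|D|-1$ gives
\[
p_q(u,q')=\int K^n_{\zeta+it}(q,q')\,e^{-(\zeta+it)\cdot u}\,dt .
\]
By Wielandt's theorem, $K_{it}$ has an eigenvalue $e^{i\chi}$ of modulus one exactly when its restriction to $\supp\pi$ is conjugate to that of $e^{i\chi}K$ by a diagonal unitary matrix. Multiplying around cycles then gives $e^{iN(t_j-\chi)}=1$ for all $j$. So there are finitely many such pairs $(t,\chi)$, and only $(0,0)$ if $N=1$. For each pair and all small complex $\zeta'$, the same conjugation shows that $e^{i\chi+\Lambda(\zeta')}$ is a simple eigenvalue of $K_{\zeta'+it}$. The rest of the spectrum contributes an exponentially smaller amount. Laplace's method now yields
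\[
p_q(u,q')=\gamma(u)\Big(\sum_{(t,\chi)}e^{-i(t-\chi\one)\cdot u}\,\Pi_{t,\chi}(q,q')+o(1)\Big),\qquad
\gamma(u)=c\,n^{-\frac{|D|-1}2}e^{-nJ(u/n)} .
\]
Here $\Pi_{t,\chi}$ is the spectral projection of $K_{it}$ for $e^{i\chi}$, and $J$ is the Legendre transform of $\Lambda$. The function $J$ is smooth near $\nu$ on the simplex and vanishes there together with its gradient. This gives the ratio limit for $\gamma$. The sum over $(t,\chi)$ depends only on $u\bmod N$ and defines $W_q$. Its average over $u\bmod N$ is $\Pi_{0,0}(q,q')=\pi(q')$.

It remains to prove positivity in the elliptic case. For $d(q'')=j$, conditioning on the last step gives $W_q(\mu+e_j,q'')=\sum_{q'}W_q(\mu,q')K(q',q'')$. So if $W_q(\mu,\cdot)\not\equiv0$, then $W_q(\mu+e_j,q'')>0$ for some $q''$ with $d(q'')=j$. The hypothesis holds for some $\mu$, hence for all $\mu$.
\end{proof}

Let $B=[x_-,x_+]$ have at least $2R$ sites. Put $\partial_-=[x_--R,x_-+R)$ and $\partial_+=(x_+-R,x_++R]$. A \emph{labelling} of $B$ gives each $x\in B$ a pair $(\mu_x,\tau_x)\in(\Z/N)^D\times Q$. We read $\mu_x(j)$ as a flow along the edge $x\to x+j$, and we draw an \emph{arrow} from $x$ to $x+d(\tau_x)$. A \emph{boundary condition of type} $(\to,\phi)$, where $\phi\in\{-1,0,1\}$, has two parts:
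\begin{itemize}
\item a function $\beta:\Z\to\Z/N$ supported on $\partial_-\cup\partial_+$, with sum $\phi$ on $\partial_-$ and $-\phi$ on $\partial_+$;
\item a \emph{return map}, which sends $\partial_-\setminus B$ into $\partial_-\cap B$, and $\partial_+\setminus B$ into $(\partial_+\cap B)\cup\{\dagger\}$.
\end{itemize}
Type $(\leftarrow,\phi)$ is the same, except that the root $\dagger$ is available on the left instead of the right. A labelling is \emph{compatible} if $\dv\mu=\beta$, and the arrows and the return map lead from every site of $B$ to $\dagger$. We only admit boundary conditions that have a compatible labelling, and we denote them simply by $\beta$. On compatible labellings define the probability measure
\[
\mathbf P_B^\beta(\mu,\tau)\ \propto\ \prod_{x\in B}W_{\rho_0(x)}(\mu_x,\tau_x).
\]
By Lemma \ref{lem:llt}, every compatible choice of flows and arrows is realized with positive weight. These measures are consistent: conditioning on the labels outside a subinterval with at least $2R$ sites gives a measure of the same form and type on that subinterval. Its boundary condition is found by subtracting the known flow from $\beta$ and following the known arrows.

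\begin{lemma}\label{lem:theta}
For each type there are numbers $\theta_x=\theta_x(\rho_0)$ such that, for $B=[x-\ell,x+\ell]$ and every $\beta$ of that type,
\[
|\mathbf E_B^\beta h(\tau_x)-\theta_x|\le Ce^{-c\ell}.
\]
The constants depend only on the mechanism. Consequently $\theta$ commutes with shifts, and $\theta_x$ is within $Ce^{-c\ell}$ of a function of $\rho_0|_B$.
\end{lemma}

\begin{proof}
Consider type $(\to,\phi)$. Fix a divergence-free $\Z/N$-flow $\mu^*$ on $\Z$ with net flux $\phi$ across every cut, such as $\phi$ times a path from $-\infty$ to $+\infty$. A \emph{window} $V$ consists of three consecutive intervals $V_-,V_0,V_+$ of $2R$ sites each. Define a labelling of $V_0$, the \emph{pattern}, as follows. The flows are those of $\mu^*$. The arrows lead inside $V_0$ to its rightmost site, which is possible by (F1), and the arrow at that site points into $V_+$. The states are chosen to have positive weight.

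We claim that the pattern has $\mathbf P_V^\beta$-probability at least $\delta>0$, uniformly in $\beta$ and $\rho_0$. The weights take finitely many values, so it is enough to find compatible flows and arrows that extend the pattern. Start from any compatible labelling. Replace its flow by $\mu^*$ on all edges with an endpoint in $V_0$. This creates divergence errors only in $V_-$ and $V_+$. The errors in each sum to zero, because both flows have flux $\phi$. By (F1) they can be removed using edges inside $V_-$ and $V_+$. Next, some arrow of the original labelling goes from a site $y\in V_+$ to a site that the return map sends to $\dagger$. Keep this arrow, and direct the rest of $V_+$ to $y$ inside $V_+$. Direct $V_-$ to its rightmost site and from there into $V_0$. This proves the claim.

Now sample independently from $\mathbf P_B^\beta$ and $\mathbf P_B^{\beta'}$, where $\beta$ and $\beta'$ have the same type. Place $\lfloor\ell/6R\rfloor$ disjoint windows on each side of $x$. By consistency and the claim, except with probability $Ce^{-c\ell}$ there is a window on each side in which both samples show the pattern. Take the outermost such window on each side. This choice does not depend on the labels between the two patterns.

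The boundary condition induced between the patterns is determined by the patterns. For the flows and the left return map this holds because $|V_0|=2R$. On the right, every path entering the pattern goes on to $\dagger$ without coming back, since otherwise there would be a cycle. So the two labels at $x$ have the same conditional law, and $\mathbf E_B^\beta h(\tau_x)$ varies by at most $Ce^{-c\ell}$ with $\beta$. By consistency, the convex hulls of these values are nested as $\ell$ grows. Let $\theta_x$ be their common point.
\end{proof}

We indicate the type by a superscript, and define
\begin{equation}\label{eq:ab}
a=\frac1\kappa\,\bE\big[h(\omega_0^+)-\theta_0^{\leftarrow,0}(\omega^+)\big],\qquad
b=\frac1\kappa\,\bE\big[\theta_0^{\to,0}(\omega^-)-h(\omega_0^-)\big].
\end{equation}
Reflecting $\Z$ changes the signs of $d$ and $h$ and exchanges $a$ and $b$. So every statement below about the positive half-line has a mirror image for the negative one.

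\begin{proof}[Proof of Theorem \ref{thm:formula}]
Here $N=1$. Take $B=[-\ell,\ell]$, and let the return map send all exits on the right to $\dagger$ and all exits on the left to $-\ell$. Under $\mathbf P_B^\beta$ the arrows form a spanning tree directed to $\dagger$, with probability proportional to the product of their $\nu$-weights. Given its arrow $j$, the state $\tau_0$ has law $\pi(\,\cdot\mid d=j)$.

By Wilson's theorem \cite{Wi}, the path from $0$ to $\dagger$ in this tree is the loop erasure of the $\nu$-walk with the same return map. So the arrow at $0$ is the last jump of that walk out of $0$. It equals $j$ with probability proportional to $\nu_j\psi(j)$, where $\psi(y)$ is the probability of reaching $\dagger$ before $0$ from $y$.

For $|y|\le R$, let $p_\pm(y)$ be the probability that the $\nu$-walk from $y$ leaves $B$ on the right, respectively left, before hitting $0$. Optional stopping for $\pa$ and for the identity function gives $2\ell p_\pm(y)\to s^2\pa(y)\pm y$. Moreover $\psi(j)=p_+(j)+p_-(j)\psi(-\ell)$, and $\psi(-\ell)\le\max_{|y|\le R}\psi(y)=O(1/\ell)$. As $\sum_j\nu_j\pa(j)=1$, the law of $\tau_0$ converges to $\pi(q)\big(\pa(d(q))+d(q)/s^2\big)$. Hence
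\[
\theta_0^{\to,0}=\bar h+\frac{\pi(dh)}{s^2}=\bar h+\frac{\kappa-1}2 .
\]
In the same way $\theta_0^{\leftarrow,0}=\bar h-(\kappa-1)/2$. Now substitute in \eqref{eq:ab}.
\end{proof}

\subsection{The environment left by the walk}

In this subsection $X_0$ is arbitrary, and $\rho_0$ is arbitrary until Lemma \ref{lem:return}. Let $u_n(x)\in\N^D$ count the jumps of each size made from $x$ before time $n$. Consider a finitely supported $u:\Z\to\N^D$ and a configuration $\tau$. Call $(u,\tau)$ \emph{admissible with endpoint $y$} if $\dv u=\one_{X_0}-\one_y$, and from each site with $u(x)\ne0$ the arrows of $\tau$ lead through such sites to $y$.

The next formula is the mechanism behind the BEST theorem on Eulerian circuits \cite{AB}. Compare also the characterization of odometers in \cite{FL}.

\begin{lemma}\label{lem:best}
For $n=\sum_x|u(x)|$,
\[
w(u,\tau):=P(u_n=u,\ \rho_n=\tau)=\one\{(u,\tau)\text{ admissible}\}\prod_xp_{\rho_0(x)}(u(x),\tau(x)).
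\]
\end{lemma}

\begin{proof}
The product is the probability that, for each $x$, the first $|u(x)|$ entries of the stack at $x$ have counts $u(x)$ and end in state $\tau(x)$. This is necessary for the event on the left. Admissibility is necessary too, because the last exit from a site other than $X_n$ leads to a site whose last visit is later.

Conversely, assume both conditions, and mark those stack entries. Run the walk until it stands at a site with no marked entry left. By flow conservation this site is $y$. The unused marked jumps form a divergence-free flow, and none of them leaves $y$. If one of them leaves $x$, then the last marked jump at $x$ is unused. So an unused jump enters, and therefore leaves, the site $x+d(\tau(x))$. Following the arrows to $y$ gives a contradiction. Hence all marked entries have been used.
\end{proof}

An interval $I$ containing neither $X_0$ nor $X_n$ has a type at time $n$. The arrow of the type points towards $X_n$. Its flux is $1$ if $X_0<I<X_n$, is $-1$ if $X_n<I<X_0$, and is $0$ otherwise. Using $\theta$ of this type, put
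\[
\Delta_n(I)=\Big|\sum_{x\in I}\big(h(\rho_n(x))-\theta_x\big)\Big| .
\]
If $I$ contains $X_0$ or $X_n$, put $\Delta_n(I)=0$. Call $u\in\N^D$ \emph{$k$-ripe} if $|u|\ge k$ and $\|u/|u|-\nu\|_\infty\le1/k$. Given a level $z$, let $T_j$ be the time of the $j$-th visit to $(-\infty,z]$.

\begin{proposition}\label{prop:eq}
Let $\eps>0$. For all large $k$ there are $c,C$, depending only on $\eps$, $k$ and the mechanism, with the following property. Say that $I$ deviates at time $n$ if
\begin{equation}\label{eq:dev}
\Delta_n(I)>\eps|I|+C\,\#\{x\in I:\ u_n(x)\text{ is not $k$-ripe}\}.
\end{equation}
Then
\[
\sum_{i\le n}P(I\text{ deviates at time }i)\le C(n+1)e^{-c|I|}.
\]
If $I\subset(z,\infty)$, then also $P(T_j<\infty,\ I\text{ deviates at time }T_j)\le Ce^{-c|I|}$ for every $j$.
\end{proposition}

\begin{proof}
Choose $\ell\ge R$ so that the error in Lemma \ref{lem:theta} is at most $\eps/4$, and put $\ell'=2\ell+1$. Fix a residue class modulo $\ell'$. Consider the disjoint blocks $B=[x-\ell,x+\ell]\subset I$ whose centres lie in this class.

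Let $\mathcal Z_B$ be the lattice of divergence-free integer flows on the edges with tail in $B$. Partition each coset of $\mathcal Z_B$ in $\Z^{B\times D}$ into \emph{boxes}, which are translates of a fixed finite set of representatives of $\mathcal Z_B/N\mathcal Z_B$. Boxes have diameter bounded in terms of $\ell$. Reduction modulo $N$ maps a box bijectively onto the set of $\Z/N$-flows with the corresponding divergence. Indeed, the fundamental cycles of a spanning forest are a basis of the divergence-free flows over both $\Z$ and $\Z/N$.

A \emph{cell} is a set of pairs $(u,\tau)$ obtained by fixing $u$ outside the blocks and fixing a box for each block. All pairs in a cell have the same divergence, hence the same endpoint. Consider a cell with endpoint outside $I$. Call a block \emph{active} if its box contains a flow that is $k$-ripe at every site of the block. Normalize $w$ on the cell, and condition on $(u,\tau)$ outside the active blocks.

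Let $B$ be active, and condition further on everything outside $B$. For large $k$, all flows in the box have positive entries. Admissibility then says exactly that $(u\bmod N,\tau)|_B$ is compatible with a boundary condition $\beta$ of the same type as $I$. Its return map follows the arrows outside $B$, with the endpoint as $\dagger$. By Lemmas \ref{lem:llt} and \ref{lem:best}, the conditional weights are a constant times
\[
\prod_{x\in B}W_{\rho_0(x)}(u(x)\bmod N,\tau(x))+o(1),
\]
where $o(1)\to0$ uniformly as $k\to\infty$. The limiting weights have total mass bounded below. So for large $k$, the conditional mean of $h(\tau(x))-\theta_x$ at the centre $x$ is at most $\eps/2$ in absolute value.

There are at most $|I|/\ell'$ blocks. By Azuma's inequality, the sum of $h(\tau(x))-\theta_x$ over the centres of active blocks exceeds $3\eps|I|/(4\ell')$ in absolute value with conditional probability at most $2e^{-c|I|}$. Each inactive block contains a site that is not ripe, and at most $2\ell$ sites of $I$ are not centres for any residue class. Summing over the $\ell'$ classes, we see that for large $|I|$, \eqref{eq:dev} forces such an excess in at least one class.

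It remains to bound the $w$-mass of the relevant cells. The pairs with a given total $\sum_x|u(x)|$ have mass one, and this total varies by at most $C|I|$ within a cell. So the cells that meet $\{\sum_x|u(x)|\le n\}$ have mass at most $n+1+C|I|$. This proves the first bound. The pairs seen at time $T_j$ are those with endpoint at most $z$ and $\sum_{x\le z}|u(x)|=j-1$. They form a union of cells of mass $P(T_j<\infty)\le1$, which proves the second. For bounded $|I|$, both bounds hold once $C$ is large.
\end{proof}

Call a cut \emph{$k$-thin} at time $n$ if it has been crossed fewer than $k$ times by then.

\begin{corollary}\label{cor:thin}
For every $\eps>0$ there are $k,c,C$ such that the inequality
\[
\Delta_i(I)\le\eps|I|+C\,\#\{x\in I:\ \text{the cut $x$ is $k$-thin at time }i\}
\]
fails at some time $i\le n$ with probability at most $C(n+1)e^{-c|I|}$. If $I\subset(z,\infty)$, it fails at time $T_j<\infty$ with probability at most $Ce^{-c|I|}$.
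\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:eq} with $\eps/2$ and some $k_0>2/\min_j\nu_j$. Given $\eta>0$, choose $k_1$ so that each stack is \emph{regular} with probability at least $1-\eta$. Here regular means that all its initial segments of length at least $k_1$ have $k_0$-ripe counts.

If the cut $x$ has been crossed $k$ times, some site of $[x-R,x+R)$ has been left at least $k/2R$ times. A regular site that has been left $t\ge k_1$ times has made each jump at least $t\min_j\nu_j/2$ times. So by (F1), if $k$ is large and all stacks in $[x-R,x+R)$ are regular, then the count at $x$ is $k_0$-ripe. The stacks are independent. Hence, except with probability $Ce^{-c|I|}$, at most $2\eta(|I|+2R)$ stacks within distance $R$ of $I$ are irregular. Take $\eta$ small.
\end{proof}

The next identity fixes the diffusion constant.

\begin{proposition}\label{prop:kappa}
For every $\rho_0$, $\displaystyle\lim_{L\to\infty}\frac1L\sum_{x=1}^L\big(\theta_x^{\to,1}-\theta_x^{\leftarrow,0}\big)=\kappa-1$.
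\end{proposition}

\begin{proof}
Start at $0$ and confine the walk to $[0,L]$ by cancelling jumps that would leave this interval. States are updated as before. If cancelled jumps are regarded as loops, the proofs of Lemma \ref{lem:best} and Proposition \ref{prop:eq} apply unchanged to $I=[2R,L-2R]$.

Write $X_{i+1}-X_i=\delta_i+\eta_i$, where $\delta_i$ is the proposed jump. The correction $\eta_i$ can be positive only near $0$ and negative only near $L$. Put $\widetilde Y_i=X_i+\sum_{x=0}^Lh(\rho_i(x))$. Its increments are $\xi_i+\eta_i$, with $\xi_i$ as in Lemma \ref{lem:mart}.

For a function of this finite Markov chain and its next step, let $\langle\cdot\rangle$ be the limit of the expected time averages. Every site is visited infinitely often, so the law of large numbers for the stacks gives $\langle\delta\rangle=\langle X\delta\rangle=0$, $\langle\delta^2\rangle=s^2$ and $\langle\xi^2\rangle=\sigma^2$. Also $\langle\widetilde Y\xi\rangle=0$. The increments of the bounded sequences $X_i$, $X_i^2$ and $\widetilde Y_i^2$ average to zero. The first of these facts gives $\langle\eta^+\rangle=\langle\eta^-\rangle=:e$, and the other two give
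\[
0=s^2-2Le+O(e),\qquad 0=\sigma^2+2\langle\widetilde Y\eta\rangle+O(e).
\]
Thus $2Le\to s^2$. Eventually all sites are ripe. By Proposition \ref{prop:eq}, outside a set of times of expected density $Ce^{-cL}$, we have
\[
\widetilde Y_i=\sum_{x=1}^L\theta_x^{\leftarrow,0}+O(\eps L)\ \text{ if }\eta_i>0,\qquad
\widetilde Y_i=L+\sum_{x=1}^L\theta_x^{\to,1}+O(\eps L)\ \text{ if }\eta_i<0 .
\]
Therefore $\sigma^2=2e\big(L+\sum_x(\theta_x^{\to,1}-\theta_x^{\leftarrow,0})\big)+O(\eps)+o(1)$. Since $\eps$ is arbitrary, the claim follows.
\end{proof}

We now return to the random initial configuration, but allow the states on a finite set to be replaced by fixed ones. Let $x_1\ge\max(0,X_0,z)$ be an upper bound for this set. When the walk has come back to $(-\infty,z]$, it has left few thin cuts behind.

\begin{lemma}\label{lem:return}
For every $\eps>0$ there are $c,C$, independent of $z,j,X_0,x_1$, such that for $T=T_j$ and all intervals $I\subset(x_1,\infty)$,
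\[
\bP\big(T<\infty,\ \max I\le M_T,\ \Delta_T(I)>\eps|I|\big)\le Ce^{-c|I|}.
\]
\end{lemma}

\begin{proof}
By Corollary \ref{cor:thin}, it suffices to prove for each $k$ an exponential tail bound for the number of $k$-thin cuts in $(x_1,M_T]$ at time $T$. Work under $P$ in case (A) and under $\bP$ in case (B), so that the stacks are independent, and condition on $T<\infty$. For $x>x_1$, let $\mathcal G_x$ be generated by the ordered list of the steps before time $T$ that have an endpoint to the left of $x$. These $\sigma$-fields increase with $x$, and $\mathcal G_x$ determines the number of crossings of the cut $x$.

Fix a possible list with fewer than $k$ crossings. The event of seeing this list is the intersection of an event for the stacks left of $x$ with an event $E$ for the remaining stacks. The event $E$ says that, when the walker is placed successively at the prescribed entry points, it leaves $[x,\infty)$ along the prescribed edges. Let $E_\ell\subset E$ be the event that it does so without visiting $[x+\ell,\infty)$.

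There are $\ell$ and $\delta>0$, depending on $k$ but not on $x$ or the list, such that $E_\ell$ has probability at least $\delta$. In case (A), take $\ell=2R$. By (F1) and ellipticity, each excursion can be realized by at most $2R$ prescribed jumps. In case (B), up to translation there are only finitely many events $E$. Each has positive probability and is the increasing union of the events $E_\ell$.

So if the cut $x$ is thin, then given $\mathcal G_x$ we have $M_T<x+\ell$ with probability at least $\delta$. Reveal the thin cuts in $(x_1,M_T]$ from left to right, skipping $\ell$ sites after each. Each is the last one found with conditional probability at least $\delta$. Hence there are more than $\ell r$ of them with probability at most $(1-\delta)^r$.
\end{proof}

\subsection{General environment}

We next show that the walk does come back when $a<1$. For $A>0$ and $A'\ge0$, let $F(t)=A\log t-A'/t$ for $t>0$ and $F(t)=-\infty$ for $t\le0$. For integers $t\ge1$ put
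\[
K^{(t)}(q,q')=K(q,q')\,e^{F(t-d(q'))-F(t)} .
\]

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item[(i)] If $A<1/\kappa$ and $A'=0$, there are $t_0>R$ and positive vectors $r_t$, $t\ge t_0$, with $K^{(t)}r_t\le r_t$.
\item[(ii)] If $A>1/\kappa$, there are $t_0$, $A'$ and vectors $r_t$, $t\ge1$, with $K^{(t)}r_t\ge r_t$. They are positive for $t\ge t_0$ and equal to $\one_{Q_-}$ for $t<t_0$.
\end{enumerate}
In both cases $\log r_t=-Ah/t+O(t^{-2})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $v=F'(t)$. Then $|F''(t)|\le\min(v^2/A,\,2v/t)$. For $t\ge2R$ we have $K^{(t)}=K_\zeta$ in the notation of Lemma \ref{lem:llt}, where, uniformly in $A'$,
\[
\zeta_j=-jv+\tfrac12j^2F''(t)\big(1+O(1/t)\big).
\]
For small $v$, it follows that
\[
\Lambda(\zeta)=\tfrac12\sigma^2v^2-\tfrac12s^2|F''(t)|\big(1+O(1/t)\big)+O(v^3).
\]
For large $t$, let $r_t$ be the eigenvector for $e^{\Lambda(\zeta)}$ with $\pi(r_t)=1$. Since $h=K(d+h)$, it equals $1-vh+O(v^2)$, which gives the stated expansion. In case (i) we have $|F''|=v^2/A$, so $\Lambda(\zeta)<0$ for large $t$.

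In case (ii), the formula gives $\Lambda(\zeta)>0$ whenever $v\le v_0$ and $t\ge t_0$, for some $v_0,t_0$ independent of $A'$. Now let $v>v_0$, and write $\lambda(v)=\Lambda((-jv)_j)$. This function is convex, vanishes at $0$, and is positive at $v_0$. As $\Lambda$ is monotone and $\Lambda(\zeta+c\one)=\Lambda(\zeta)+c$, we get
\[
\Lambda(\zeta)\ge\lambda(v)-Cv/t\ge v\big(\lambda(v_0)/v_0-C/t\big).
\]
This is positive for $t\ge t_0$, after enlarging $t_0$ independently of $A'$.

Whenever $\Lambda(\zeta)\ge0$, there is a positive $r$ with $K_\zeta r\ge r$. Take the Perron vector on $\supp\pi$, and extend it by $r(q)=K_\zeta(q,q')r(q')$, where $q'$ is a successor of $q$ closer to $\supp\pi$. Use this vector for those $t\ge t_0$ not already covered.

Finally, each $q\in Q_-$ has a successor in $Q_-$ with a negative jump. Choose $A'$ so large that $e^{F(t+1)-F(t)}$ exceeds the reciprocal of every positive entry of $K$ for all $t<t_0$. Then $K^{(t)}\one_{Q_-}\ge\one_{Q_-}$ for these $t$.
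\end{proof}

For $L>z$, define
\[
\cE_n^L=\exp\Big(\sum_{i<n:\ X_i>z}\big(F(L-X_{i+1})-F(L-X_i)\big)\Big)\prod_{z<x<L}\frac{r_{L-x}(\rho_n(x))}{r_{L-x}(\rho_0(x))},
\]
where the factor of a site that has not been updated is $1$. Lemma \ref{lem:r} has the following consequences.
\begin{itemize}
\item In case (i), $\cE^L$ stopped when the walk first exceeds $L-t_0$ is a nonnegative supermartingale.
\item In case (ii), suppose that $z<X_0<L$ and $\rho_0(x)\in Q_-$ for $L-t_0<x<L$. Then $\cE^L$ stopped when the walk leaves $(z,L)$ is a bounded submartingale. It vanishes if the walk leaves on the right.
\end{itemize}
At a time $T$ with $X_T\le z$, the exponential factor is at least $1$, because $F$ is increasing and each excursion above $z$ ends to the left of where it began. If $X_0>z$ are fixed and $T=T_1$, this factor tends to $1$ as $L\to\infty$. The logarithm of the product is
\begin{equation}\label{eq:Z}
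AZ_L+O\Big(\frac1{L-M_T}\Big),\qquad\text{where}\quad Z_L=\sum_{z<x<L}\frac{h(\rho_0(x))-h(\rho_T(x))}{L-x}.
\end{equation}
In case (ii) the product may vanish, and \eqref{eq:Z} holds as an upper bound.

Put $g_x=h(\rho_0(x))-\theta_x^{\leftarrow,0}$. By Lemma \ref{lem:theta}, for $x>0$ this differs by a summable amount from a stationary ergodic sequence with mean $\kappa a$. Given $\eps\in(0,1/4)$, call $L$ \emph{typical} if
\[
\Big|\sum_{L-t\le x<L}g_x-\kappa at\Big|\le\eps t\qquad\text{for all }t\in[L^\eps,L].
\]
Almost surely the typical $L$ have density one. Indeed, for the stationary sequence, the probability that all backward averages of length at least $t$ are within $\eps/2$ of $\kappa a$ tends to one as $t\to\infty$, and we can apply the ergodic theorem to that event. If $\omega^+$ is i.i.d., then $g_x$ is uniformly close to a finitely dependent sequence. Hoeffding's inequality then gives $\bP(L\text{ is not typical})\le CLe^{-cL^\eps}$.

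For $T=T_j$, let $\mathcal D_L$ be the event that $T<\infty$ and $\Delta_T(I)>\eps|I|$ for some interval $I\subset(x_1,\min(M_T,L)]$ with $|I|\ge L^\eps$. By Lemma \ref{lem:return}, $\bP(\mathcal D_L)\le CL^2e^{-cL^\eps}$, uniformly in $j$.

\begin{lemma}\label{lem:Z}
Fix $z$ and $x_1$. There is $C_*$, depending only on the mechanism, such that for all large typical $L$, on the event $\{T<\infty,\ x_1<M_T<L\}\setminus\mathcal D_L$,
\[
\Big|Z_L-\kappa a\log\frac L{L-M_T}\Big|\le C_*\Big(1+\eps\log\frac L{L-M_T}\Big).
\]
\end{lemma}

\begin{proof}
Put $t_*=L-M_T$ and $G(t)=\sum_{L-t\le x<L}(h(\rho_0(x))-h(\rho_T(x)))$. Then $G(t)=0$ for $t<t_*$, and $|G(t)|\le Ct$. Summation by parts gives
\[
Z_L=\sum_{t_*\le t<L-x_1}\frac{G(t)}{t^2}+O(1).
\]
Intervals in $(x_1,M_T]$ have type $(\leftarrow,0)$ at time $T$. So for $t\ge\max(t_*,L^{2\eps})$ in this range, our assumptions give
\[
G(t)=\kappa a(t-t_*)+O(\eps t+L^\eps)=\kappa a(t-t_*)+O(\eps t).
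\]
Terms with $t<L^{2\eps}$ occur only if $t_*<L^{2\eps}$. Using the same formula for them causes an error $O(\eps\log L)=O(\eps\log(L/t_*))$. Now sum, using $\sum_{t\ge t_*}t_*/t^2=O(1)$.
\end{proof}

\begin{proposition}\label{prop:noescape}
Suppose that $a<1$. For almost every $\rho_0$, every modification of $\rho_0$ at finitely many sites, and all $X_0>z$, the walk visits $(-\infty,z]$ almost surely.
\end{proposition}

\begin{proof}
There are countably many choices, so fix one. Let $T=T_1$, and put $M_T=\infty$ if $T=\infty$. Choose $A>1/\kappa$, $\eps$ and $\alpha\in(0,1)$ with $A(\kappa a+C_*\eps)\le\alpha$, and use case (ii) of Lemma \ref{lem:r}.

Call $L$ \emph{good} if it is typical and $\rho_0(x)\in Q_-$ for $L-t_0<x<L$. Almost surely the good $L$ have positive density. In case (A) this holds because $Q_-=Q$, and in case (B) by independence. Also $\bE\sum_LL^pP(\mathcal D_L)<\infty$ for each $p$, so almost surely $P(\mathcal D_L)$ decays faster than any power of $L$.

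For large good $L$, optional stopping gives $1\le E[\cE_T^L;\,M_T<L]$. On $\{M_T<L\}$ we have the crude bound
\[
\log\cE_T^L\le o(1)+C\sum_{z<x\le M_T}\frac1{L-x}.
\]
Fix $\delta\in(0,1/2)$. Use the crude bound on $\{M_T\le\delta L\}$ and on $\mathcal D_L$, and use \eqref{eq:Z} and Lemma \ref{lem:Z} elsewhere. This gives
\[
1\le e^{C\delta}P(T<\infty)+C\,E\Big[\Big(\frac L{L-M_T}\Big)^\alpha;\ \delta L<M_T<L\Big]+o(1).
\]
Average over the good $L\in[n,2n]$, of which there are at least $cn$. Since $\alpha<1$, the average of the middle term is at most $CP(\delta n<M_T<2n)$. This tends to $0$ as $n\to\infty$. Hence $P(T<\infty)\ge e^{-C\delta}$, and we let $\delta\to0$.
\end{proof}

From now on $X_0=0$. We can now identify the compensator. Let $H_i^+$ be the part of $H_i$ coming from sites $x>0$, and write $X_i^+=\max(X_i,0)$.

\begin{proposition}\label{prop:H}
Suppose that $a<1$. Given $\Gamma>0$, let $n_*$ be the minimum of $\lfloor\Gamma n\rfloor$ and the exit time from $[-\Gamma\sqrt n,\Gamma\sqrt n]$. For almost every $\rho_0$,
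\[
\frac1{\sqrt n}\max_{i\le n_*}\big|H_i^+-(\kappa-1)X_i^++\kappa aM_i\big|\to0\quad\text{in $P$-probability.}
\]
\end{proposition}

\begin{proof}
Fix $\eps$, and take $k$ from Corollary \ref{cor:thin}. With probability tending to one, the inequality in that corollary holds for all $i\le\Gamma n$ and all intervals in $(0,\Gamma\sqrt n+R]$ of length at least $n^{1/4}$. Apply it to $(0,X_i^+)$, which has type $(\to,1)$, and to $(X_i^+,M_i]$, which has type $(\leftarrow,0)$. Shorter intervals contribute $O(n^{1/4})$. Up to an error $O(\eps\sqrt n)$ plus a constant times the number of thin cuts in $(0,M_i]$, we find
\[
H_i^+=\sum_{0<x\le X_i^+}\big(\theta_x^{\to,1}-\theta_x^{\leftarrow,0}\big)-\sum_{0<x\le M_i}g_x .
\]
By Proposition \ref{prop:kappa} and the ergodic theorem, the right side is $(\kappa-1)X_i^+-\kappa aM_i+o(\sqrt n)$, uniformly in $i\le n_*$. It remains to show that the number of thin cuts is $o(\sqrt n)$.

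For $x>0$ and $\ell\ge R$, define an event $G_{x,\ell}$ for the stacks in $[x,x+\ell)$ as follows. Whatever $k$ points of $[x,x+R)$ are chosen, if a walker is placed at them successively and run each time until it enters $(-\infty,x)$, then it never visits $[x+\ell,\infty)$. Each run starts in a finite modification of $\rho_0$. So Proposition \ref{prop:noescape} shows that $\eta_\ell:=\bP(G_{x,\ell}^c)$ tends to $0$ as $\ell\to\infty$. By stationarity, $\eta_\ell$ does not depend on $x$.

If $G_{x,\ell}$ occurs and $M_i\ge x+\ell$, then the walk has entered $[x,\infty)$ more than $k$ times, so the cut $x$ is not thin. Thus, for all $i\le n_*$ at once, the number of thin cuts in $(0,M_i]$ is at most
\[
\ell+\#\{0<x\le\Gamma\sqrt n+R:\ G_{x,\ell}\text{ fails}\}.
\]
By the ergodic theorem, the $P$-expectation of this bound is $(\Gamma\eta_\ell+o(1))\sqrt n$ for almost every $\rho_0$. Apply Markov's inequality and let $\ell\to\infty$.
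\end{proof}

\begin{lemma}\label{lem:osc}
Let $a,b<1$ and $U_i=X_i-aM_i-bm_i$. On every time interval,
\[
\osc X\le\frac{\osc U}{1-\max(a,b,0)},
\]
where $\osc$ denotes maximum minus minimum.
\end{lemma}

\begin{proof}
Let $X$ attain its minimum over the interval at $i$ and its maximum at $j$. By symmetry assume $i\le j$. Then $m_j=m_i$ and $0\le M_j-M_i\le X_j-X_i$. Hence $U_j-U_i\ge(1-\max(a,0))(X_j-X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Proposition \ref{prop:H} and its mirror image give
\[
H_i=(\kappa-1)X_i-\kappa aM_i-\kappa bm_i+o(\sqrt n)
\]
in probability, uniformly in $i\le n_*$. Equivalently, $U_i=Y_i/\kappa+o(\sqrt n)$. Fix $t>0$ and take $\Gamma>t$. By Lemma \ref{lem:osc} and Doob's inequality, the walk leaves $[-\Gamma\sqrt n,\Gamma\sqrt n]$ before time $nt$ with probability at most $Ct/\Gamma^2+o(1)$. As $\Gamma$ is arbitrary, the approximation holds uniformly in $i\le nt$, and Lemma \ref{lem:mart} applies. Thus $U(n\,\cdot)/\sqrt n\Rightarrow(\sigma/\kappa)\B$, and Lemma \ref{lem:osc} shows that $X(n\,\cdot)/\sqrt n$ is tight.

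Let $(X,\sigma\B)$ be a joint limit point of the rescaled pair $(X,Y)$. The rescaled martingales are bounded in $L^2$ at each time. So $\B$ is a martingale, hence a Brownian motion, in the filtration of $(X,\B)$. By continuous mapping,
\[
X(t)=\frac\sigma\kappa\,\B(t)+a\sup_{r\le t}X(r)+b\inf_{r\le t}X(r).
\]
Uniqueness for \eqref{eq:pbm} identifies $X$ as $(\sigma/\kappa)\mathcal X_{a,b}$, and $\sigma/\kappa=s^2/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By symmetry assume $a\ge1$. We first rule out macroscopic backtracking on the positive half-line. Fix rationals $0<y_1<y_2<\Gamma$, and put $z=\lfloor y_1\sqrt n\rfloor$. Let $T$ be the first visit to $(-\infty,z]$ after the walk has exceeded $y_2\sqrt n$. We claim that for almost every $\rho_0$,
\begin{equation}\label{eq:noback}
P(T\le\Gamma n,\ M_T\le\Gamma\sqrt n)\to0 .
\end{equation}
On this event $T=T_j$ for some $j\le\Gamma n+1$. Apply Lemma \ref{lem:return} to all such $j$ and all intervals in $(z,\Gamma\sqrt n]$ of length at least $n^{1/4}$. The total error probability is summable in $n$, so for almost every $\rho_0$ the corresponding $P$-probability tends to zero. Combine this with the ergodic theorem for $g$. Outside an event of vanishing probability, we get
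\[
\sum_{x\in I}\big(h(\rho_0(x))-h(\rho_T(x))\big)=\kappa a|I|+o(\sqrt n),
\]
uniformly over intervals $I\subset(z,M_T]$.

Fix $A<1/\kappa$ and $\delta\in(0,1)$, and use case (i) of Lemma \ref{lem:r}. Summation by parts in \eqref{eq:Z} shows that, uniformly for $\delta\sqrt n\le L-M_T\le\sqrt n$,
\[
\cE_T^L\ge(1-o(1))\Big(\frac{L-z}{L-M_T}\Big)^{A\kappa a}.
\]
Consider the sum of $\cE_T^L\one\{T<\infty,\ M_T\le L-t_0\}$ over $z+t_0<L\le(\Gamma+1)\sqrt n$. By optional stopping, its expectation is at most $(\Gamma+1)\sqrt n$. On the event in \eqref{eq:noback}, apart from the exceptional part, the sum is at least
\[
(1-o(1))\sqrt n\int_\delta^1\Big(\frac{y_2-y_1}t\Big)^{A\kappa a}dt .
\]
Since $a\ge1$, the integral can be made arbitrarily large by taking $A$ close to $1/\kappa$ and $\delta$ small. Markov's inequality proves \eqref{eq:noback}.

Now suppose that a subsequence is tight. By Lemma \ref{lem:mart}, the rescaled pair $(X,Y)$ has a limit point $(X,\sigma\B)$. Only visited sites change state, so $|Y_j-Y_i|\le C(1+\osc_{[i,j]}X)$. In the limit,
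\[
\sigma|\B(t)-\B(r)|\le C\osc_{[r,t]}X .
\]
By \eqref{eq:noback} and the portmanteau theorem, $X$ is nondecreasing after any time at which it is positive. The last inequality would then give $\B$ finite variation on an interval. So $X\le0$ almost surely.

If also $b\ge1$, the mirror argument gives $X\equiv0$ and hence $\B\equiv0$, which is absurd. If $b<1$, then $H_i^+=O(1+M_i)$ vanishes in the limit, and the mirror image of Proposition \ref{prop:H} gives
\[
\sigma\B(t)=\kappa X(t)-\kappa b\inf_{r\le t}X(r).
\]
Evaluating this at a time when the infimum over $[0,1]$ is attained gives $|\inf_{[0,1]}X|\le C|\inf_{[0,1]}\B|$. As $X\le0$, it follows that $\B(1)\le C|\inf_{[0,1]}\B|$ almost surely. This is false for Brownian motion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $a,b<1$. At any time, the configuration is a finite modification of $\rho_0$. By Proposition \ref{prop:noescape} and its mirror image, the walk visits both $(-\infty,0]$ and $[0,\infty)$ at arbitrarily late times. So it visits $[-R,R]$ infinitely often, and (F2) applies.

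Now let $\omega^+$ be i.i.d.\ and $a>1$. Take $z=0$, and choose $A<1/\kappa$ and $\eps$ with $\alpha:=A(\kappa a-C_*\eps)>1$. Given a large integer $y$, put $L=y+t_0$. If $L$ is typical, then \eqref{eq:Z} and Lemma \ref{lem:Z} give $\cE^L_{T_j}\ge cy^\alpha$ on $\{T_j<\infty,\ M_{T_j}=y\}\setminus\mathcal D_L$. The supermartingale property, together with our bounds on $\bP(\mathcal D_L)$ and on $\bP(L\text{ is not typical})$, yields
\[
\bP(T_j<\infty,\ M_{T_j}=y)\le Cy^{-\alpha}\qquad\text{uniformly in }j .
\]
If some site is visited infinitely often, then by (F2) all $T_j$ are finite and $M_{T_j}\to\infty$. This event therefore has probability at most
\[
\liminf_{j\to\infty}\bP(T_j<\infty,\ M_{T_j}\ge y)\le Cy^{1-\alpha}
\]
for every large $y$. So it has probability zero, and $|X_n|\to\infty$. The case $b>1$ is symmetric.
\end{proof}

\section{The critical case and other mechanisms}\label{sec:questions}

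\paragraph{The critical case.} Theorem \ref{thm:main} determines exactly when the diffusive limit exists, but Theorem \ref{thm:rec} does not decide recurrence when $\max(a,b)=1$. Our estimates lose an arbitrarily small power of $L$, which is too much there. For nearest-neighbour Markovian cookie stacks, the critical walk is recurrent and has scale $\sqrt n\log n$ \cite{KP17,KMP}.

\smallskip
\noindent\textbf{Question 1}: Does the same hold for bounded jumps and i.i.d.\ initial states?

\paragraph{Other mechanisms.} Remark \ref{rem:need} shows that Theorem \ref{thm:main} cannot hold for all mechanisms and initial laws. We have not shown that (A) and (B) are the weakest possible assumptions. In particular, we do not treat mechanisms that are neither elliptic nor strongly aperiodic. For elliptic mechanisms that are not strongly aperiodic, we characterize $a$ and $b$ by \eqref{eq:ab} but give no closed formula. For periodic nearest-neighbour cookie chains such formulas are known \cite{KP16,KMP}.

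\smallskip
\noindent\textbf{Question 2}: Does Theorem \ref{thm:main} hold for every irreducible driftless mechanism with $\sigma^2>0$, if the initial states are i.i.d.\ with full support?

\end{document}
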